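\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tO}{\widetilde O}
\newcommand{\tU}{\widetilde U}
\newcommand{\sz}{\sigma^z}
\newcommand{\He}{\mathrm{He}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\begin{document}
\title{\bf Temperature Correlations of Quantum Spins\\ on a Finite Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transverse correlation function of the isotropic XY chain on a ring of $L$ sites at positive temperature. We derive its asymptotics when distance and time are of order $L$, so that quasiparticles may go round the ring any fixed number of times. The exponent, the power law and the constant factor are explicit. The decay found by Its, Izergin, Korepin and Slavnov is the first stage of this evolution. Later the decay stops, and partial revivals obey a selection rule modulo four. The proof writes the correlation function through Toeplitz determinants and deforms them to an elementary one.
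\end{abstract}

The isotropic XY chain of Lieb, Schultz and Mattis \cite{LSM} is a ring of $L$ spins $1/2$ with Hamiltonian
\begin{equation}
H=-\sum_{k=1}^{L}\left[\sigma^x_k\sigma^x_{k+1}+\sigma^y_k\sigma^y_{k+1}+h\sigma^z_k\right].
\end{equation}
With $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$, our subject is the correlation function
\begin{equation}
g_L(n,t)=\frac{\Tr\{e^{-H/T}\,e^{iHt}\sigma^+_ne^{-iHt}\,\sigma^-_0\}}{\Tr e^{-H/T}},\qquad t\ge0 .
\end{equation}
The temperature $0<T<\infty$ and the field $0\le h<2$ are fixed. We write
\[
\varepsilon(p)=2h-4\cos p,\quad W=e^{-\varepsilon/T},\quad \Lambda=\ln\Big|\tanh\frac{\varepsilon}{2T}\Big|,\quad p_F=\arccos\frac h2 .
\]
Momenta are taken modulo $2\pi$, and integrals without limits run over $[-\pi,\pi]$.

Its, Izergin, Korepin and Slavnov \cite{IIKS} treated $L=\infty$. For $n,t\to\infty$ along a ray they found
\begin{equation}\label{iiks}
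g_\infty(n,t)\sim C\,t^{2\nu_+^2+2\nu_-^2}\exp\Big\{\frac1{2\pi}\int|n-4t\sin p|\,\Lambda(p)\,dp\Big\}.
\end{equation}
Here $2\pi\nu_\pm$ are the values of $\Lambda$ at the two zeros of $n-4t\sin p$, and the power is absent for $n>4t$. The constant $C$ was left open. It has since been found for $h>2$ \cite{Jie} and in the space-like region \cite{GKS}. Time-like asymptotics have been studied by effective form factors \cite{ZNIG,Gam}. For the impenetrable Bose gas, Riemann-Hilbert analysis now gives the constant as well \cite{GKM}. All these results concern infinite systems. For the finite ring there are exact formulae \cite{CIKT,KP} and results on revivals of the longitudinal correlator \cite{SL}. We know of no asymptotic formula for $g_L$ at times of order $L$.

We remove the restriction $L=\infty$. Put
\[
\Phi(p)=np+t\varepsilon(p),\qquad \Phi'(p)=n+4t\sin p .
\]
Let $L\to\infty$ with $(n/L,t/L)$ in a compact subset of the region where
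\begin{equation}\label{gen}
\frac{n\pm4t}{L}\notin\mathbb Z,\qquad \frac{n\pm4t\sin p_F}{L}\notin\mathbb Z .
\end{equation}
The \emph{saddle points} $p_j$ are all solutions of $\Phi'(p_j)=m_jL$ with $m_j\in\mathbb Z$. Put $\nu_j=\Lambda(p_j)/2\pi$.

The answer has two terms, labelled by $s=0,1$. For given $s$, let $m_*(p)$ be the integer of the same parity as $s$ that is nearest to $\Phi'(p)/L$. Define
\begin{gather*}
\chi(p)=\sgn\big(\Phi'(p)-m_*(p)L\big),\qquad m_\pm=m_*(\pm p_F),\qquad q=\tfrac12(m_+-m_-),\\
\chi_j=\chi(p_j+0),\qquad \mu_j=2i\chi_j\nu_j,\qquad u_l=\frac1{2\pi}\int\chi\Lambda\, e^{-ilp}dp ,
\end{gather*}
and
\begin{equation}\label{E}
\mathcal E_s=C_s\,e^{iq(Lp_F-\pi/2)}\prod_j|4t\cos p_j|^{2\nu_j^2}\,
\exp\Big\{\frac1{2\pi}\int\dist\big(n+4t\sin p,\ sL+2L\mathbb Z\big)\,\Lambda(p)\,dp\Big\}.
\end{equation}
The factor $C_s$ is nonzero and depends on $n,t,L$ only through their ratios. With $G$ the Barnes function,
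\begin{align}
C_s&=\frac12\exp\Big\{S+\frac1{2\pi i}\int\chi\Lambda\,d\ln(1+W)\Big\}\prod_jG(1-\mu_j)(2\pi)^{\mu_j/2}e^{i\pi\chi_j\nu_j^2},\label{C}\\
S&=\sum_{l\ge1}\Big[\,l|u_l|^2-\frac{\cos^2lp_F+4\sum_j\nu_j^2}{l}-2i\cos(lp_F)\im u_l\Big].\label{S}
\end{align}
The symbol $\tO(L^{-a})$ means $O(L^{-a+\epsilon})$ for every $\epsilon>0$.

\medskip\noindent{\bf Theorem.} {\it Uniformly on compact subsets of the region \eqref{gen},
\begin{equation}\label{main}
g_L(n,t)=\mathcal E_0\mathcal R_0+\mathcal E_1\mathcal R_1,
\end{equation}
where, with $q$ computed for the given $s$,}
\begin{equation}\label{rule}
\mathcal R_s=\begin{cases}1+\tO(L^{-1/2}),& q\ \text{even},\\[4pt]
\displaystyle\sum_{j:\ m_j-s\ \text{odd}}(\Xi_{j,+}+\Xi_{j,-})+\tO(L^{-1}),& q\ \text{odd}.\end{cases}
\end{equation}

The sum in \eqref{rule} is never empty. Its terms oscillate and have modulus of exact order $L^{-1/2}$:
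\begin{equation}\label{Xi}
\Xi_{j,\pm}=\frac{i\chi(\pm p_F)\,|\varepsilon(p_j)|\,\Gamma(1-\mu_j)\,(4it\cos p_j)^{\mu_j-1/2}\,e^{i(\Psi_\pm-\Psi_j)}}
{8\sqrt{2\pi}\,\big(1-W(p_j)\big)\sin p_F\,\sin^2\frac12(p_j\mp p_F)} .
\end{equation}
Powers take principal values. In terms of $\psi(p)=2\im\sum_{l\ge1}u_le^{ilp}$, the real phases are
\begin{align*}
\Psi_\pm&=\Phi(\pm p_F)\mp m_\pm Lp_F+\psi(\pm p_F+0),\\
\Psi_j&=\Phi(p_j)-m_jLp_j+\lim_{p\to p_j}\big[\psi(p)+2i\mu_j\ln|p-p_j|\big].
\end{align*}

For $n\ge0$ and $n+4t<L$, the term $\mathcal E_0$ does not depend on $L$ and has the form \eqref{iiks}. We show below that the theorem implies \eqref{iiks}, with $C$ explicit. For $n+4t>L$, $\mathcal E_0$ exceeds \eqref{iiks} by an exponentially large factor. The theorem does not cover the lines excluded in \eqref{gen}, which are the images on the ring of the light cone and of the exceptional direction of \cite{IIKS}. Nor does it cover $t/L\to\infty$ simultaneously with $L\to\infty$.

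The local factor $G(1-\mu)(2\pi)^{\mu/2}$ is the one found in \cite{GKM} for a single saddle point on the line; see also \cite{Gam}. The proof below derives it again.

The proof has five steps. We write $\lambda=e^{ip}$ and $N=L-1$, and $c_0$ denotes positive constants.

\medskip
\emph{First step: a Toeplitz determinant.} An eigenstate of $H$ is a set $\mathsf I$ of roots of $\lambda^L=-c$, where $c=(-1)^{|\mathsf I|}$. Its energy is $-Lh+\sum_{\mathsf I}\varepsilon$. The operator $\sigma_0^-$ connects it to sets $\mathsf J$ of $|\mathsf I|+1$ roots of $\lambda^L=c$. The form factor is a Cauchy determinant \cite{CIKT}:
\[
|\langle\mathsf J|\sigma_0^-|\mathsf I\rangle|^2=\frac{4^{|\mathsf I|}}{L^{2|\mathsf I|+1}}\,
\frac{|\Delta(\mathsf I)\Delta(\mathsf J)|^2}{\prod_{\lambda\in\mathsf I,\lambda'\in\mathsf J}|\lambda-\lambda'|^2}
=L^{-N}|\Delta(\mathsf I\cup\mathsf J^c)|^2 .
\]
Here $\Delta$ is the Vandermonde product and $\mathsf J^c$ is the complement of $\mathsf J$ among the roots of $\lambda^L=c$. The second equality follows from $|\Delta(\mathsf J^c)|^2=L^{L-2|\mathsf J|}|\Delta(\mathsf J)|^2$ and from $|\lambda^L-c|=2$ on $\mathsf I$.

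In the spectral sum, with plane waves $\lambda^{-k}$, each point of $\mathsf I$ carries $We^{i\Phi}$ and each point of $\mathsf J$ carries $e^{-i\Phi}$. We impose the parity of $|\mathsf I|$ by the factor $\frac12\sum_sc^s(-1)^{s|\mathsf I|}$. Then $\mathsf I\cup\mathsf J^c$ runs over all sets of $N$ roots of $\lambda^{2L}=1$. Heine's formula and Poisson summation give
\begin{gather}
g_L=\frac1{2\mathcal Z}\sum_{c=\pm1}\sum_{s=0,1}c^s\,\mathcal D_{c,s}\prod_{\lambda^L=c}e^{-i\Phi},\qquad
\mathcal D_{c,s}=\det_{0\le i,j<N}\int w\,\lambda^{j-i}\frac{dp}{2\pi},\label{det}\\
w=\sum_{k\in\mathbb Z}e_k,\qquad e_k=\alpha_kc^ke^{i(\Phi-kLp)},\qquad \alpha_k=1+(-1)^{k+s}W.\notag
\end{gather}
The series is integrated term by term. (Discrete Toeplitz determinants are also converted to continuous ones in \cite{BL}.) The normalization is
\begin{equation}\label{Z}
\mathcal Z=\frac12\sum_{c,s}c^s\prod_{\lambda^L=-c}\big(1+(-1)^sW\big)=\exp\Big\{\frac L{2\pi}\int\ln(1+W)\,dp\Big\}\big(1+O(e^{-c_0L})\big).
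\end{equation}

\medskip
\emph{Second step: a path to an elementary determinant.} The idea is to deform the coefficients $\alpha_k$ independently of each other. Fix $s$ and put $x=\lambda^N$ and $M=(m_++m_-)/2$. Then
\[
e_k=\hat\alpha_k\,\lambda^{-M}e^{i\Phi}(c/x)^k,\qquad \hat\alpha_k=\alpha_k\lambda^{M-k}.
\]
Let $\mathcal A_k=\{p:|\Phi'/L-k|\le1\}$. On $\mathcal A_k$ we write $\hat\alpha_k=e^{a_k}$ with the branch
\begin{gather}
a_k=\ln|\alpha_k|+i(k\phi_1+\phi_0),\label{branch}\\
\phi_1=\pi\mathbf 1_{p>-p_F}+\pi\mathbf 1_{p>p_F}-p,\qquad
\phi_0=Mp-\pi m_-\mathbf 1_{p>-p_F}-\pi m_+\mathbf 1_{p>p_F}.\notag
\end{gather}
Both $\phi_0$ and $\phi_1$ take equal values at $p=\pm\pi$. The point $\pm p_F$ lies in $\mathcal A_k$ only for $k=m_\pm$ and $k=m_\pm+\chi(\pm p_F)$. In the first case $a_k$ is regular there. In the second case $\alpha_k$ has a simple zero and $\im a_k$ jumps by $\pi\chi$.

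At every saddle point, with $m=m_j$,
\begin{equation}\label{real}
a_{m+1}-2a_m+a_{m-1}\ \text{ is real.}
\end{equation}

We keep only finitely many $k$, including all those with $|\Phi'/L-k|\le3$ somewhere. A shift of contour shows that the omitted terms change the matrix elements by $O(e^{-c_0N})$. We join the remaining $\hat\alpha_k$ to $1$ along three legs. The parameter is $\tau$, and a dot means $\partial_\tau$.

(i) For odd $k-s$, add $i\tau\vartheta(p)$ to $\alpha_k$, with $0\le\tau\le\tau_0$. Here $\vartheta$ is a real trigonometric polynomial that vanishes at the saddle points and has the sign of $-\chi\varepsilon'$ at $\pm p_F$. Each Fermi zero moves to a point $p_*$ with $\chi\im p_*\ge c_0\tau$. For $\tau>0$ the logarithms $a_k$ are continuous on $\mathcal A_k$, and they tend to \eqref{branch} as $\tau\to0$.

(ii) Choose trigonometric polynomials $\tilde a_k$ that are uniformly close to $a_k$ on $\mathcal A_k$ and equal to $a_k$ at the saddle points in $\mathcal A_k$. Interpolate linearly between $\hat\alpha_k$ and $e^{\tilde a_k}$.

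(iii) Scale all $\tilde a_k$ to zero by a common real factor.

The path does not depend on $c$, and locally it can be chosen continuously in $(n/L,t/L)$. All $\hat\alpha_k$ stay entire and \eqref{real} stays true. On legs (ii) and (iii), $\hat\alpha_k\ne0$ on $\mathcal A_k$.

At the end of the path the full series $w$ is a measure on the $N$ roots of $x=c$. Its determinant is $\mathcal D^0=\prod_{x=c}\lambda^{-M}e^{i\Phi}$, so that
\begin{equation}\label{base}
\mathcal D^0\prod_{\lambda^L=c}e^{-i\Phi}=(-1)^{n+LM}c^Me^{-2iht}.
\end{equation}

To follow the determinant we use the Riemann-Hilbert problem for orthogonal polynomials \cite{FIK,DIK}. Let $U(a)=1+a\sigma^+$ and $\tU(a)=1+a\sigma^-$ be $2\times2$ matrices. We seek a $2\pi$-periodic matrix $Y(p)$, analytic for $\im p\neq0$ and bounded as $\im p\to+\infty$, such that
\[
Y_+=Y_-U(w/x)\quad(p\in\mathbb R),\qquad Yx^{-\sz}\to1\quad(\im p\to-\infty).
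\]
If $Y$ exists, the Toeplitz matrix $\mathcal T$ is invertible and the first column $y$ of $Y$ is a polynomial in $\lambda$. Writing $[a,b]=a_1b_2-a_2b_1$, the Christoffel-Darboux formula reads
\[
\sum_{i,j}(\mathcal T^{-1})_{ji}\lambda^j\tilde\lambda^{-i}=\tilde\lambda^{1-N}\frac{[y(\tilde\lambda),y(\lambda)]}{\lambda-\tilde\lambda}.
\]
With a prime for $d/dp$, it gives
\begin{equation}\label{di}
\partial_\tau\ln\mathcal D=\frac1{2\pi i}\int[y,y']\,\frac{\dot w}{x}\,dp .
\end{equation}
The next step bounds $y$ on the real axis by a power of $N$. The same formula then bounds $\|\mathcal T^{-1}\|$ by a power of $N$, which justifies the truncation in $k$ at both ends of the path.

\medskip
\emph{Third step: solution of the Riemann-Hilbert problem.} We use the steepest descent method of Deift and Zhou \cite{DZ}. An \emph{$m$-arc} is an interval on which $m<\Phi'/L<m+1$. On it put
\[
b=a_{m+1}-a_m,\qquad \beta=xe_{m+1}/e_m=ce^b .
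\]
Let $b_l$ be the Fourier coefficients of the piecewise defined function $b$, and put
\[
d_+=\sum_{l\ge0}b_l\lambda^l,\qquad d_-=-\sum_{l<0}b_l\lambda^l,\qquad \delta_+=-ce^{d_+},\qquad\delta_-=e^{d_-}.
\]
Then $\delta_+=-\beta\delta_-$.

Cut the strip $|\im p|<\eta$ into saddle rectangles $|\re(p-p_j)|<r$ and the rectangles between them, with $\eta\ll r\ll1$. On leg (i) we take $\tau_0\ll\eta$. On the other legs we take $\eta$ so small that $\hat\alpha_k$ has no zero in the part of the strip near $\mathcal A_k$.

We now define an approximate solution $P$. Above the strip $P=\delta_+^{\sz}$, and below it $P=(x\delta_-)^{\sz}$. In the upper and lower halves of the rectangle over an $m$-arc,
\begin{equation}\label{arc}
\begin{aligned}
P_+&=\delta_+^{\sz}\,U\Big(-\frac{e_m}\beta\Big)\,\tU\Big(\frac x{e_m}\Big)\,U\Big(\sum_{k<m}\frac{e_k}x\Big),\\
P_-&=\delta_-^{\sz}\,U(\beta e_{m+1})\,\tU\Big(-\frac1{xe_{m+1}}\Big)\,U\Big(-x\sum_{k>m+1}e_k\Big)\,x^{\sz}.
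\end{aligned}
\end{equation}
Multiplying out shows that $P_+=P_-U(w/x)$ exactly. Away from the points $p_*$, all six arguments are $O(e^{-c_0N|\im p|})$ in their half planes.

In the rectangle of $p_j$ put $m=m_j$, $e=e_m$, $\beta=xe_{m+1}/e$, $\gamma=e_{m-1}/(xe)$ and $\theta=\theta_j=\sgn\Phi''(p_j)$. Define the local variable $z$ and the index $\mu$ by
\begin{gather*}
z^2=-2i\big[\Phi(p)-\Phi(p_j)-mL(p-p_j)\big],\qquad z'(p_j)=-i\big(i\Phi''(p_j)\big)^{1/2},\\
\mu(p)=\frac{i\theta}{2\pi}(a_{m+1}-2a_m+a_{m-1}).
\end{gather*}
Thus $\beta\gamma=e^{-2\pi i\theta\mu}$, and $b$ jumps by $-2\pi i\mu(p_j)$ at $p_j$. Along the path we write $\mu_j=\mu(p_j)$; by \eqref{real} it is purely imaginary.

The functions $f_\pm=\delta_\pm(\pm z)^{-\mu}$ satisfy $f_+=-\beta e^{i\pi\theta\mu}f_-$ on both sides of $p_j$. They are therefore analytic and nonzero in the rectangle. Let $\He_\mu(z)=e^{z^2/4}D_\mu(z)$, where $D_\mu$ is the parabolic cylinder function. We let its index depend on $p$, as is done for the local solutions in \cite{KKMST}, and set
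\begin{gather}
B=\begin{pmatrix}f_+\He_\mu(z)&ef_-\He_\mu(-z)\\ \kappa f_+\He_{\mu-1}(z)&-\kappa ef_-\He_{\mu-1}(-z)\end{pmatrix},\qquad
\kappa=-\frac{\Gamma(1-\mu)\exp(-z^2/2)}{\sqrt{2\pi}\,f_+f_-\,e},\label{B}\\
P_+=B\,\tU\Big(\frac xe\Big)\,U\Big(\sum_{k<m}\frac{e_k}x\Big),\qquad P_-=P_+U(-w/x).\notag
\end{gather}
The function $\kappa$ does not oscillate, and $\det B=1$ by the Wronskian of $D_\mu(\pm z)$.

To match \eqref{B} with \eqref{arc}, introduce
\[
Z_+=BU(e\gamma),\qquad Z_-=B\begin{pmatrix}0&-e\\1/e&0\end{pmatrix}U(-e\beta).
\]
In these terms
\begin{equation}\label{PZ}
\begin{aligned}
P_+&=Z_+\,U(-e\gamma)\tU(x/e)U(e\gamma)\;U\big({\textstyle\sum_{k<m-1}}e_k/x\big),\\
P_-x^{-\sz}&=Z_-\,U(e\beta)\tU(-1/xe)U(-e\beta)\;U\big(-x{\textstyle\sum_{k>m+1}}e_k\big).
\end{aligned}
\end{equation}
The rays on which $z^2$ is real cut out four sectors. The connection formulae and asymptotic expansions of $D_\mu$ \cite[\S\S12.2, 12.9]{DLMF} give
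\begin{equation}\label{sect}
\begin{array}{lll}
Z_+=F\delta_+^{\sz}U(e\gamma-e/\beta),&Z_-=F\delta_-^{\sz}\tU(-1/e\beta)&\text{(sector of the $m$-arc)},\\[2pt]
Z_+=F\delta_+^{\sz}\tU(1/e\gamma),&Z_-=F\delta_-^{\sz}U(e/\gamma-e\beta)&\text{(sector of the $(m-1)$-arc)},
\end{array}
\end{equation}
and $Z_\pm=F\delta_\pm^{\sz}$ in the other two sectors. In each closed sector $F$ has the differentiable expansion
\begin{equation}\label{F}
F=1+\frac1z\begin{pmatrix}0&\mu/\kappa\\ \kappa&0\end{pmatrix}+\frac{\mu}{2z^2}\begin{pmatrix}1-\mu&0\\0&1+\mu\end{pmatrix}+\dots,
\end{equation}
with odd orders off-diagonal and even orders diagonal. Since $\re\mu_j=0$, we have $|\kappa|^{\pm1}\le N^{O(r)}$. We choose $r$ according to the $\epsilon$ in $\tO$.

On the vertical sides of the saddle rectangle, $P_{\rm in}=FP_{\rm out}$ exactly. On the side of the $m$-arc this is immediate. On the other side it follows from
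\[
U(-e\gamma^2x)\,\tU(1/e\gamma)=\tU(1/e\gamma)\,U(-e\gamma)\,\tU(x/e)\,U(e\gamma).
\]
On the horizontal sides the same relation holds up to $O(e^{-c_0N})$, by \eqref{PZ} and \eqref{sect}. Here we use $|e|^{\pm1}=O(e^{O(r)N|\im p|})$ and the smallness of $r$.

On leg (i), $P$ has poles at the two points $p_*$. If $\chi=1$ there, then $\beta$ has a zero and $\delta_+$ is regular and nonzero. The only singular factor of $P_+$ is the first $U$ in \eqref{arc}. If $\chi=-1$, then $\beta$ has a pole and $\delta_-$ is regular and nonzero. The only singular factor of $P_-$ is again the first $U$. Both poles are thus upper triangular, and both are removed by passing to
\begin{equation}\label{rho}
\mathcal P=U(\rho)P,\qquad \rho(p)=\sum_\pm\rho_\pm\frac{i\lambda_*}{\lambda-\lambda_*},\qquad
\rho_\pm=-\chi\Res_{p_*}\big(\delta_+\delta_-e_{m_\pm}\big).
\end{equation}
Here $\lambda_*=e^{ip_*}$, and $p_*$ is the zero that starts at $\pm p_F$. The direction in which the zeros move gives $\rho_\pm=O(e^{-c_0N\tau})$ and $\dot\rho_\pm=O(Ne^{-c_0N\tau})$. On legs (ii) and (iii) we put $\rho=0$.

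The matrix $R=Y\mathcal P^{-1}$ has no poles and no jump on the real axis. Its jump is $1+\tO(N^{-1/2})$ on the boundaries of the saddle rectangles and $1+O(e^{-c_0N})$ on the rest of the lines $\im p=\pm\eta$. By the small norm theorem \cite{DZ}, $Y$ exists along the whole path, including $\tau=0$. Moreover $R-1$ and $R'$ are $\tO(N^{-1/2})$ uniformly; the bound on $R'$ follows from Cauchy's estimate, because $r$ and $\eta$ may be varied. Near $p_*$ the maximum principle on $|p-p_*|\le1/N$ bounds $\mathcal P$ by a power of $N$. This gives the bound on $y$ used above.

\medskip
\emph{Fourth step: integration along the path.} Call a term \emph{negligible} if its integral along the path is $\tO(N^{-1})$. Terms $\tO(e^{-c_0N\tau})$ on leg (i) are negligible. With $X=R^{-1}R'$ and $\Theta=\dot{\mathcal P}\mathcal P^{-1}$, the integrand of \eqref{di} is
\begin{equation}\label{split}
(\mathcal P^{-1}\mathcal P')_{21}\,\dot w/x+\tr X(\Theta_+-\Theta_-).
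\end{equation}

Consider the second term. The function $\tr X\Theta$ is piecewise analytic and decays at $\pm i\infty$. By Cauchy's theorem its jump on the real axis may be traded for its jumps on the contour of $R$. Only the saddle rectangles matter. With $V=\mathcal P_{\rm in}\mathcal P_{\rm out}^{-1}=U(\rho)FU(-\rho)+O(e^{-c_0N})$, each contributes
\[
\frac1{2\pi i}\oint\tr\big(V^{-1}V'\Theta_{\rm out}+V'V^{-1}\dot VV^{-1}-X_{\rm out}V^{-1}\dot V\big)dp .
\]
The last two terms are negligible, since $V'$ and $X$ are $\tO(N^{-1/2})$ and $\dot V=\tO(N^{-1/2})(1+N e^{-c_0N\tau})$; the last exponential occurs only on leg (i). Next,
\[
\Theta_{\rm out}=\dot\rho\,\sigma^++U(\rho)\big[\dot d_\pm\sz+O(e^{-c_0N|\im p|})\big]U(-\rho).
\]
The diagonal of $F^{-1}F'$ is $\tO(N^{-1})$, so only $\dot\rho\,\sigma^+$ matters. It gives $(2\pi i)^{-1}\oint(\kappa/z)'\dot\rho\,dp$. Up to negligible terms, the second term of \eqref{split} therefore contributes $\dot{\mathcal X}$, where
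\begin{equation}\label{X}
\mathcal X=-\sum_j\frac{\rho'(p_j)\kappa(p_j)}{z'(p_j)}=\sum_{j,\pm}\frac{\rho_\pm\,\kappa(p_j)}{4z'(p_j)\sin^2\frac12(p_j-p_*)} .
\end{equation}

We turn to the first term of \eqref{split}. The left side of \eqref{di} does not depend on $r$, so we average over $r$ with a smooth weight. This replaces the sharp division of the real axis by a smooth partition of unity.

Suppose a function is analytic and $O(N^{C}e^{-c_0N|\im p|})$ on one side of the real axis. Its integral against a smooth cutoff is then $O(N^{-\infty})$, by Stokes' formula with an almost analytic extension of the cutoff. This removes all $\dot e_k$ except those with $k=m,m+1$ on an $m$-arc and $k=m,m\pm1$ near a saddle point.

On an $m$-arc the first column of $P$ is $\big(\delta_+(1-x/\beta),\ x/(\delta_+e_m)\big)$. The factor $U(\rho)$ adds $-\rho'P_{21}^2$ to its Wronskian. After the oscillating terms are dropped, the integrand is
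\begin{equation}\label{I}
\begin{aligned}
\mathcal I&=\dot a_m\Big(\ln\frac x{e_m\delta_+^2}\Big)'+\dot a_{m+1}\Big(\ln\frac{e_m\delta_+^2}\beta\Big)'\\
&=i\big[N\dot a_m+(\Phi'-M-mN)\dot b\big]+\dot b\,(d_++d_-)'+a_m'\dot a_{m+1}-a_{m+1}'\dot a_m .
\end{aligned}
\end{equation}
On leg (i) we first indent the contour near each Fermi point, away from $p_*$. If $\chi=1$, only $\dot a_{m+1}$ is nonzero, and its oscillating terms decay downwards. If $\chi=-1$, only $\dot a_m$ is nonzero, and its oscillating terms decay upwards. So no pole is crossed, and the estimates are uniform down to $\tau=0$.

Near $p_j$ the first column of $P$ is $B\binom{1}{x/e}$, and the term with $\rho'$ is negligible. Nonzero powers of $x$ drop out. With $\Omega=B^{-1}B'$, what remains is
\begin{equation}\label{Ij}
\mathcal I_j=\dot a_{m-1}\,e\gamma\,\Omega_{21}+\dot a_m\big[(\ln x/e)'-2\Omega_{11}\big]-\dot a_{m+1}\,\frac\beta e\,\Omega_{12}.
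\end{equation}
Changing the sign of $c$ multiplies $B$ on both sides by constant diagonal matrices, and leaves $\mathcal I$ and $\mathcal I_j$ unchanged. Hence \emph{their contribution is exactly independent of $c$}. It remains to evaluate it with error $\tO(N^{-1/2})$.

If $F$ is replaced by $1$ in \eqref{sect}, then $\mathcal I_j$ becomes $\mathcal I$. So $\mathcal I_j-\mathcal I$ is linear in $F^{-1}F'$. Split $d/dp$ into $z'\partial_z$ and the derivative of the slowly varying coefficients $\mu$, $f_\pm$, $\kappa$, $\beta$, $\gamma$ and $e\exp(z^2/2)$. The slow part of $\mathcal I_j-\mathcal I$ is $\tO(1)/|z|$ for $|z|>1$ and at most logarithmic at $z=0$. It contributes $\tO(N^{-1/2})$.

For the fast part, note that $B\exp(-z^2\sz/4)$ solves the linear system in $z$ with matrix
\[
\mathsf A=\begin{pmatrix}-z/2&\mu/\kappa\\-\kappa&z/2\end{pmatrix}.
\]
Put $\mathcal J_\pm=\tr(\mathsf A\dot Z_\pm Z_\pm^{-1})$. Differentiating the three factors that lead from $Z_-$ to $Z_+$ shows that the fast part of \eqref{Ij} is $z'(\mathcal J_+-\mathcal J_-)+iN\dot a_m$. The fast part of $\mathcal I_j-\mathcal I$ is therefore $z'\mathcal K$, where
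\[
\mathcal K=\mathcal J_+-\mathcal J_-+(z-2\mu/z)\,\dot b .
\]
This is a linear combination of $\dot a_m$ and $\dot a_{m\pm1}$ whose coefficients depend only on $z$ and $\mu$. They are $O(z^{-2})$ at infinity and $O(z^{-1})$ at zero. Freezing $\mu$ and $\dot a_k$ at $p_j$ and removing the cutoff thus costs $\tO(N^{-1/2})$.

With frozen coefficients, $\mathcal J_\pm$ are entire in $z$. We move their integrals to large semicircles in the upper and lower half planes of $p$. There \eqref{sect} and \eqref{F} give
\[
\mathcal J_\pm=\Big(-z+\frac{2\mu}z\Big)\Big(\frac{\dot f_\pm}{f_\pm}+\dot\mu\ln(\pm z)\Big)
+\frac1z\Big(\mu\dot\mu-\frac{\dot\mu}2+\mu\frac{\dot\kappa}\kappa\Big)+O(z^{-2}\ln|z|).
\]
The terms proportional to $z$ cancel the integral of $z\dot b$. The terms with $1/z$ are elementary. We insert $\kappa$ from \eqref{B}, which cancels $f_\pm$, and use
\[
\frac{d}{d\mu}\ln\big[G(1-\mu)(2\pi)^{\mu/2}\big]=\frac12-\mu+\mu\frac{\Gamma'(1-\mu)}{\Gamma(1-\mu)} .
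\]
The result, as $\varrho\to0$, is
\begin{gather}
\frac1{2\pi i}\int_{|z|>\varrho|z'(p_j)|}\mathcal K\,dz=\partial_\tau\ln\mathcal G_j+\mu_j\dot a_{m_j}(p_j)-2\mu_j\dot\mu_j\ln\varrho+o(1),\label{loc}\\
\mathcal G_j=G(1-\mu_j)(2\pi)^{\mu_j/2}\big(i\Phi''(p_j)\big)^{-\mu_j^2/2}.\notag
\end{gather}

To \eqref{loc} we must add the integral of $\mathcal I$ outside the intervals $|p-p_j|<\varrho$. Its singular part satisfies
\begin{equation}\label{sz}
\frac1{2\pi i}\int_{|p-p_j|>\varrho}\dot b\,(d_++d_-)'dp=\dot S+2\sum_j\mu_j\dot\mu_j\ln\varrho+o(1),
\end{equation}
where now
\[
S=\sum_{l\ge1}\Big(l\,b_lb_{-l}+\frac1l\sum_j\mu_j^2\Big).
\]
This series converges by Dirichlet's test, uniformly down to $\tau=0$. Indeed, $b_l$ is a finite sum of terms ${\rm const}\cdot e^{-ilp_j}/l$ and $\pm e^{-ilp_*}/l$, plus $O(l^{-2})$. Each $p_*$ occurs for only one sign of $l$.

To prove \eqref{sz}, replace $b_l$ by $b_le^{-\epsilon|l|}$. By Parseval's identity, the integral over the whole period is then $\partial_\tau(S+\sum_j\mu_j^2\ln2\epsilon)+o(1)$. Near $p_j$ we have $d_\pm=\mu_j\ln(\mp i(p-p_j))$ plus a continuous function. So the interval $|p-p_j|<\varrho$ contributes
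\[
-\frac4\pi\mu_j\dot\mu_j\int_0^{\varrho/\epsilon}\frac{v\arctan v}{1+v^2}\,dv+o(1)=-2\mu_j\dot\mu_j\ln\frac{\varrho}{2\epsilon}+o(1)
\]
as first $\epsilon\to0$ and then $\varrho\to0$. Subtracting these intervals gives \eqref{sz}.

Finally we integrate the last two terms of \eqref{I} by parts on each arc. Together with the terms $\mu_j\dot a_{m_j}$ of \eqref{loc} they form a total derivative. The contribution of $\mathcal I$ and $\mathcal I_j$ to \eqref{di} is therefore $\dot{\mathcal F}+\tO(N^{-1/2})$, where
\begin{equation}\label{calF}
\begin{aligned}
\mathcal F={}&\frac1{2\pi}\int\big[Na_m+(\Phi'-M-mN)b\big]dp+\frac1{4\pi i}\int(a_m'b-b'a_m)\,dp\\
&+S+\sum_j\Big[\frac12\mu_ja_{m_j}(p_j)+\ln\mathcal G_j\Big].
\end{aligned}
\end{equation}
The integrals are taken arc by arc, along the indented contour on leg (i). At the end of the path $\mathcal F=\mathcal X=0$, and $\mathcal X$ is exponentially small at $\tau=\tau_0$. Hence
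\begin{equation}\label{D}
\mathcal D_{c,s}=\mathcal D^0\,e^{\mathcal F}\,(1+\omega)\,\big(1+\mathcal X+\tO(N^{-1})\big).
\end{equation}
Here $\mathcal F$ and $\mathcal X$ are taken at the physical point, and $\omega=\tO(N^{-1/2})$ does not depend on $c$.

\medskip
\emph{Fifth step: the physical point.} By \eqref{branch}, $b=\chi\Lambda+i\phi_1$. Thus $b_l=u_l+l^{-1}\cos lp_F$ for $l\ne0$, and $\mu_j=2i\chi_j\nu_j$. This turns $S$ into \eqref{S}.

On each arc $m_*$ equals $m$ or $m+1$. The integrands in \eqref{calF} do not change if $m$ is replaced by $m_*$. The function
\[
a_{m_*}=\ln(1+W)+i(m_*\phi_1+\phi_0)
\]
is regular at $\pm p_F$. We integrate $b'a_{m_*}$ by parts and then remove the indentation.

The boundary terms cancel $\frac12\mu_ja_{m_j}$ if $m_j-s$ is even. If $m_j-s$ is odd, then $a_{m_j\pm1}-a_{m_j}=-\Lambda\pm i\phi_1$, and the two together leave $\theta_j(\Lambda^2-\phi_1^2)/2\pi i$. With $\sum'$ denoting the sum over odd $m_j-s$, we get
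\begin{align*}
\mathcal F={}&\frac1{2\pi}\int\big[Na_{m_*}+(\Phi'-m_*L)b\big]dp+\frac1{2\pi i}\int b\;d\ln(1+W)\\
&+S+\sum_j\ln\mathcal G_j+{\sum_j}'\,\frac{\theta_j}{2\pi i}\big(\Lambda^2-\phi_1^2\big)(p_j).
\end{align*}
The remaining integrals are elementary:
\begin{gather*}
\frac1{2\pi}\int\phi_1\,d\ln(1+W)=\frac1{2\pi}\int\ln(1+W)\,dp-\ln2,\\
\frac1{2\pi}\int\phi_0\,dp=qp_F-\pi M,\qquad \frac1{2\pi}\int\Phi'\phi_1\,dp=\pi n+2ht,\\
\frac1{2\pi}\int m_*\phi_1\,dp=\frac1{2\pi}{\sum_j}'\theta_j\phi_1(p_j)^2+\pi M+\frac{\pi q}2-qp_F .
\end{gather*}
Moreover $\chi_j=\theta_j$ for even $m_j-s$ and $\chi_j=-\theta_j$ for odd $m_j-s$. Combining these with \eqref{Z} and \eqref{base}, we obtain
\begin{equation}\label{fin}
\mathcal Z^{-1}\mathcal D^0e^{\mathcal F}\prod_{\lambda^L=c}e^{-i\Phi}=c^M\mathcal E_s\big(1+O(e^{-c_0L})\big).
\end{equation}

On the real axis the formula for $b_l$ gives $\delta_+\delta_-=-2ce^{b_0}e^{i\psi}/|\varepsilon|$. Substitution in \eqref{B}, \eqref{rho} and \eqref{X} yields
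\[
\mathcal X=\sum_{j,\pm}c^{\,m_j-s}\,\Xi_{j,\pm}.
\]
Here $\Xi_{j,\pm}$ is given by \eqref{Xi}, with $1-W$ replaced by $1+W$ when $m_j-s$ is even.

Since $s+M\equiv q\pmod2$, formulae \eqref{det}, \eqref{D} and \eqref{fin} give
\[
\mathcal R_s=(1+\omega)\,\frac12\sum_{c=\pm1}c^{\,q}\big(1+\mathcal X+\tO(N^{-1})\big).
\]
This is \eqref{rule}. If $q$ is odd, the integer $m_+-1$ lies strictly between $\Phi'(-p_F)/L$ and $\Phi'(p_F)/L$, so the sum in \eqref{rule} is not empty. The theorem is proved.

\medskip
The infinite lattice is a special case. Let $n\ge0$ and take $L=\lceil K(n+t)\rceil$ with a large constant $K$. By the Lieb-Robinson bound \cite{LR}, on this ring and on all larger ones $\sigma_n^+(t)\sigma_0^-$ is within $O(e^{-c_0L})$ of one even operator $\mathcal O$ supported on $|k|\le L/4$.

The thermal mean of $\mathcal O$ is a combination of $\langle\mathcal O\rangle$ and $\langle(-1)^{|\mathsf I|}\mathcal O\rangle$ in two free-fermion states, $c=\pm1$. Their one-particle density matrices $\mathsf C$ satisfy $\|1-2\mathsf C\|\le\zeta=\tanh\frac{h+2}T<1$. On the support of $\mathcal O$ they are exponentially close to their infinite-volume limit, and therefore so is $\langle\mathcal O\rangle$.

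Multiplying the rows and columns of $1-2\mathsf C$ outside the support by $\zeta^{-1/2}$ gives another state. By Wick's theorem this multiplies $\langle(-1)^{|\mathsf I|}\mathcal O\rangle$ by $\zeta^{-1}$ for each outside site. That mean is therefore $O(\zeta^{L/2})$.

Thus $g_L-g_\infty=O(e^{-c_0L})$ with $c_0$ independent of $K$. For large $K$, this error and $\mathcal E_1$ are exponentially smaller than $\mathcal E_0$, and $q=0$. In every direction other than $n=4t$ and $n=4t\sin p_F$ we obtain
\[
g_\infty=\mathcal E_0\big(1+\tO((n+t)^{-1/2})\big),
\]
which is \eqref{iiks} together with its constant.

\medskip
We close with the physical meaning of \eqref{main}. A quasiparticle of momentum $p$ moves with velocity $4\sin p$. It reverses the sign of the correlator each time it crosses the line joining the two spin operators. On the ring, the starting points that lead to an odd number of crossings fill a length $\dist(\Phi',2L\mathbb Z)$. Each such mode contributes a factor of modulus $e^{\Lambda(p)}$, which gives the exponent of $\mathcal E_0$. This is the semiclassical picture of \cite{SY}, applied to quenches in finite chains in \cite{RI}. The term $\mathcal E_1$ counts even numbers of crossings and comes from the projection on fermion parity.

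Let $1/\xi=-\frac1{2\pi}\int\Lambda\,dp$ be the inverse correlation length. The two exponents in \eqref{E} always add up to $-L/\xi$. The larger one therefore never falls below $-L/2\xi$: the decay \eqref{iiks} stops at the level of the static correlation across half the ring. By the Riemann-Lebesgue lemma, both exponents divided by $L$ tend to the plateau $-1/2\xi$ as $t/L$ grows.

At low temperature $\Lambda$ concentrates at $\pm p_F$. For $n=0$ the exponents are then close to $-\dist(4t\sin p_F,\,sL+2L\mathbb Z)/\xi$, so there is a partial revival whenever the Fermi quasiparticles complete a turn. Counting crossings does not reveal the rule \eqref{rule}. The two fermionic boundary conditions interfere constructively only if $m_+\equiv m_-\pmod4$. For $n=0$ we have $q\equiv s\pmod 2$. Revivals of the autocorrelation after an even number of turns thus have the full amplitude $\mathcal E_0$, while those after an odd number of turns carry the additional oscillating factor $O(L^{-1/2})$ given by \eqref{rule} and \eqref{Xi}.

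\end{document}
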